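# Scale-free weight distributions in connectivity-driven networks with arbitrary link loading

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total weight concentrated at a vertex is studied in growing networks where attachment depends on degrees only, and where a link attached to a vertex of degree $k$ receives a random weight with an arbitrary law $\rho_k$. A necessary and sufficient condition is proved for the tail of the total weight to be of order $w^{-\theta}$, and every $\theta>0$ is shown to occur. For $\theta>1$, the tail is the sum of a link term and a hub term when heavy links avoid hubs. When they do not, and no single link carries a finite share of the mean weight of a hub, this sum overestimates the amplitude for $\theta<2$, gives it exactly for $\theta=2$, and underestimates it for $\theta>2$. Three phases are found for power-law loading. For $\theta>1$, the limiting tail is also proved to describe finite networks up to their natural cutoff.

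## 1. Introduction

Growing networks in which new vertices prefer highly connected partners can develop a power-law degree distribution [1], and the degree distribution is known for a wide class of attachment kernels [2,3]. In transportation and communication systems the links also carry weights, so that a vertex has a total weight, or strength, as well as a degree [4]. Models of such systems fall into two groups. In the first, weights steer the attachment [5,6]. In the second, degrees alone drive the topology, and weights are placed on the resulting skeleton. Power laws have been found in the second group for particular loading rules [7–9]. Jeżewski [10] formulated rate equations for a general rule, in which a link attached to a vertex of degree $k$ has a weight with law $\rho_k$. He obtained a solution whose density decays as $w^{-2}$ when all the $\rho_k$ have this tail. He left open whether other rules give scale-free solutions, and with which exponents.

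The solution of these equations is the law of a sum of a random number $K$ of independent terms. Such sums are well understood when the terms are copies of one variable $\xi$ [11–13]. In particular, Denisov, Foss and Korshunov [13] proved, under regularity conditions, that the tail is asymptotic to $\mathbb EK\,\mathbb P(\xi>w)+\mathbb P(K\mathbb E\xi>w)$. For terms with different laws, the results of [14,15] give sufficient conditions for the sum to inherit its type of tail from the terms. They do not describe the competition between heavy links and hubs that occurs in a scale-free network.

In this paper, the question of [10] is answered for arbitrary laws $\rho_k$. Theorem 1 characterizes the loading rules that give a tail of order $w^{-\theta}$. Theorem 2 determines when the amplitude is the sum of a link term and a hub term, and the sign of the error when it is not. Theorem 3 treats power-law loading, and Theorem 4 treats finite networks. The bounds in Theorem 1 adapt known ideas for sums with a fixed number of terms [16–18]. The special role of $\theta=2$ in Theorem 2 parallels that of the second moment in sharp Rosenthal inequalities [19].

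All statements concern cumulative tails, since densities need not exist. A density $w^{-\alpha}$ corresponds to $\theta=\alpha-1$. The notation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$ for large arguments, and $f\sim g$ means that $f/g\to1$. Throughout, $V$ is a regularly varying function of index $-\theta<0$, that is, $V(xw)/V(w)\to x^{-\theta}$. Its integrals are evaluated by Karamata's theorem [20]. The letter $C$ denotes constants that may change from line to line.

## 2. Evolution of the underlying binary network

A tree is grown by adding one vertex at a time and joining it to an existing vertex of degree $k$ with probability proportional to $A_k>0$. The first vertex has a dummy link of weight zero, so every vertex starts with degree one. It is assumed that, for some $\lambda>0$,

$$1<\sum_{j\ge1}\prod_{i=1}^j\frac{A_i}{A_i+\lambda}<\infty. \tag{1}$$

This covers $A_k=k^\gamma$ with $0\le\gamma\le1$, and all shifted linear kernels. There is then a unique $\mu>\lambda$ such that

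$$q_j=\prod_{i=1}^j\frac{A_i}{A_i+\mu}\qquad\text{satisfies}\qquad\sum_{j\ge1}q_j=1. \tag{2}$$

Put $q_0=1$. Let $K$ be a random degree with $\mathbb P(K>j)=q_j$, and write $n_k=\mathbb P(K=k)$. For $A_k=k+\sigma-2$ with $\sigma>1$, one has

$$\mu=\sigma,\qquad q_j\sim c\,j^{-\sigma},\qquad c=\Gamma(2\sigma-1)/\Gamma(\sigma-1). \tag{3}$$

The Barabási–Albert tree has $\sigma=c=2$.

The growth can be run in continuous time. The degree of each vertex jumps from $k$ to $k+1$ at rate $A_k$, independently of other vertices, and each jump creates a child. Let $\tau$ be an independent exponential time of rate $\mu$. The degree at age $\tau$ then has the law of $K$. Two known facts will be used.

The first is Theorem 1 of [3]. For a bounded function $\varphi$ of a finite ordered tree, the average of $\varphi$ over the descendant trees of all vertices converges almost surely to the mean of $\varphi$ for the tree at time $\tau$.

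The second concerns the birth time $t_v$ of the $v$-th vertex. If $\inf_k A_k>0$, then

$$t_v-\mu^{-1}\ln v\quad\text{converges almost surely to a finite limit.} \tag{4}$$

Indeed, let $\tau_j$ be the age of a vertex at its $j$-th jump, and put $\zeta=\sum_je^{-\mu\tau_j}$. Under (1), $e^{-\mu t}$ times the number of vertices converges almost surely, and the limit is positive if $\mathbb E\,\zeta\ln^+\zeta<\infty$ [21,22]. For $p>1$ close to one, concavity gives $(1+p\mu x)^{1/p}\ge1+\lambda x$ on $[0,1/\inf A_k]$. Minkowski's inequality then bounds $\|\zeta\|_p$ by the sum in (1), so the condition holds.

## 3. Evolution of the weight distribution

A link attached to a vertex of current degree $j\ge1$ receives an independent weight with law $\rho_j$ on $[0,\infty)$. Let $\rho_0$ be the law of the weight with which a vertex is born. The rate equations for the number of vertices of degree $k$ and total weight in $dw$ are

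$$\partial_tN_k=\frac{A_{k-1}\,\rho_{k-1}*N_{k-1}-A_kN_k}{\mu t}+\delta_{k,1}\rho_0,\qquad N_0=0. \tag{5}$$

Equation (14) of [10] is the case $A_k=k$, $\rho_0=\rho_1$. By induction on $k$, the only solution proportional to $t$ is

$$N_k=t\,n_k\,\rho_0*\rho_1*\dots*\rho_{k-1}.$$

Let $X_j$ have law $\rho_j$, with $K,X_0,X_1,\dots$ independent. The total weight of a typical vertex and its tail are thus

$$W=S_K,\qquad S_k=\sum_{j=0}^{k-1}X_j,\qquad F(w)=\mathbb P(W>w). \tag{6}$$

Theorems 1 and 2 hold for every $\rho_0$. In the actual network, however, $\rho_0$ is the overall law of link weights,

$$\nu=\sum_{j\ge1}q_j\rho_j,\qquad\bar\nu(w)=\nu((w,\infty)).$$

With $\rho_0=\nu$, the fraction $F_N(w)$ of the $N$ vertices with total weight above $w$ converges almost surely to $F(w)$. To see this, apply the first fact of Section 2 to the indicator that the root has a $j$-th child of degree $k$. Since $\tau$ is memoryless, the limit is $q_jn_k$, and these numbers sum to one. Hence the mean of $F_N(w)$ given the tree tends to $F(w)$. One link weight changes $NF_N(w)$ by at most two. The bounded differences inequality therefore bounds the probability of a deviation $\varepsilon$ from this mean by $2e^{-\varepsilon^2N/2}$, which is summable.

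To state the criterion for scaling, define

$$\ell_k(w)=\sum_{j<k}\mathbb P(X_j>w),\qquad m_k(w)=\sum_{j<k}\mathbb E\min(X_j,w)=\int_0^w\ell_k(x)\,dx.$$

The number $m_k=m_k(\infty)$ is the mean total weight at degree $k$. The ratio $m_k(w)/w$ is nonincreasing, tends to zero, and is at least $\ell_k(w)$. Put

$$s_k=\inf\{w>0:\ m_k(w)\le w\}.$$

Then $m_k(s_k)=s_k\le m_k$, and $s_k>w$ if and only if $m_k(w)>w$. Write $X_k^*=\max_{j<k}X_j$ and $X^*=X_K^*$, and set

$$G(w)=\mathbb P(X^*>w)+\mathbb P(s_K>w), \tag{7}$$

$$Q(w)=L(w)+H(w),\qquad L(w)=\mathbb E\,\ell_K(w),\qquad H(w)=\mathbb P(m_K>w). \tag{8}$$

None of these functions involves a convolution. For $\rho_0=\nu$, one has $L=2\bar\nu$ and $\bar\nu(w)\le\mathbb P(X^*>w)\le2\bar\nu(w)$.

**Theorem 1.** *For every kernel satisfying (1), all laws $\rho_j$, all $w>0$ and all $r\ge1$,*

$$\tfrac19\,G(2w)\le F(w)\le C_r\,w^{-r}\int_0^wx^{r-1}G(x)\,dx, \tag{9}$$

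*where $C_r$ depends only on $r$. Consequently, $F\asymp V$ if and only if $G\asymp V$. If $\theta>1$, then also $F\asymp V$ if and only if $Q\asymp V$.*

Thus the total weight in the actual network has a tail of order $w^{-\theta}$ exactly when $\bar\nu(w)+\mathbb P(s_K>w)\asymp w^{-\theta}$.

*Proof.* Put $Y_k(w)=\sum_{j<k}\min(X_j,w)$. Its mean is $m_k(w)$ and its variance is at most $w\,m_k(w)$. If $s_k>2w$, the variance of $Y_k(2w)$ is at most its squared mean, and that mean exceeds $2w$. The Paley–Zygmund inequality gives $\mathbb P(S_k>w)\ge1/8$. Together with $W\ge X^*$, this proves the lower bound.

Now let $s_k\le w$. For $x>s_k$ one has $\ell_k(x)\le1$, so $\mathbb P(X_k^*>x)\ge1-e^{-\ell_k(x)}\ge\ell_k(x)/2$. Splitting the integrals at $s_k$ gives

$$m_k(w)\le s_k+2\,\mathbb E\min(X_k^*,w),$$

$$\sum_{j<k}\mathbb E\min(X_j,w)^r=r\int_0^wx^{r-1}\ell_k(x)\,dx\le rs_k^r+2\,\mathbb E\min(X_k^*,w)^r.$$

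Rosenthal's inequality [16] states that $\mathbb E(\sum U_j)^r\le C_r[(\sum\mathbb EU_j)^r+\sum\mathbb EU_j^r]$ for independent $U_j\ge0$. Applying it, using Jensen's inequality and averaging over $K$, one obtains

$$\mathbb E[Y_K(w)^r;\,s_K\le w]\le C_r\int_0^wx^{r-1}G(x)\,dx. \tag{10}$$

The event $W>w$ implies $Y_K(w)\ge w$. Also, $\mathbb P(s_K>w)\le G(w)$, and $G$ is nonincreasing. The upper bound follows from Markov's inequality.

Take $r>\theta$. By (9), $F=O(V)$ if and only if $G=O(V)$. When this holds, for each $0<\varepsilon<1$ and all large $w$,

$$w^{-r}\int_0^{\varepsilon w}x^{r-1}G(x)\,dx\le C\varepsilon^{r-\theta}V(w), \tag{11}$$

with $C$ independent of $\varepsilon$. Hence $F(w)\le C\varepsilon^{r-\theta}V(w)+CG(\varepsilon w)$. Choosing $\varepsilon$ small shows that $F\asymp V$ implies $G\asymp V$. The converse is immediate from (9).

Finally, let $\theta>1$. A vertex has at most $W/w$ links heavier than $w$, so $L(w)\le\mathbb E[W;W>w]/w$. Since $m_K=\mathbb E[W\mid K]$, one also has $H(w)\le(2/w)\,\mathbb E(W-w/2)_+$. Therefore

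$$G(w)\le Q(w)\le\frac4w\int_{w/2}^\infty F(x)\,dx.$$

It follows that $F\asymp V$ implies $Q\asymp V$. Conversely, $Q\asymp V$ gives $F=O(V)$, and then $Q(w)\le4RF(w/2)+CR^{1-\theta}V(w)$ for each $R>1$ and large $w$. Choosing $R$ large gives $F\asymp V$. ∎

## 4. Amplitude of the scale-free tail

In this section, the order of the tail is refined to exact asymptotics. The amplitude depends on whether heavy links occur at vertices that are already heavy on average. This is measured by

$$B(w)=\mathbb E\big[\min(1,\ell_K(w))\,\min(1,m_K(w)/w)\big],\qquad J(w)=\mathbb E[\ell_K(w);\,m_K>w].$$

**Theorem 2.**

*(a) Let $\theta>0$, and let one of $F,G$ be regularly varying of index $-\theta$. If $B=o(F)$, then $F\sim G$.*

*(b) Let $\theta>1$, and let one of $F,Q$ be regularly varying of index $-\theta$. If $J=o(F)$, then $F\sim Q$.*

*(c) Let $\theta>1$, $F\sim C_FV$ and $Q\sim C_QV$. For $\theta\ge2$ assume $\mathbb EX_k=o(m_k)$, and for $\theta=2$ take $V(w)=w^{-2}$. If $J$ is not $o(V)$, then*

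$$C_F<C_Q\ \text{ for }\theta<2,\qquad C_F=C_Q\ \text{ for }\theta=2,\qquad C_F>C_Q\ \text{ for }\theta>2.$$

For regularly varying tails with $\theta>1$ and $\theta\ne2$, the condition $J=o(F)$ is therefore necessary and sufficient for $F\sim Q$, subject to the extra assumption when $\theta>2$. For $\rho_0=\nu$, this relation reads

$$F(w)\sim2\bar\nu(w)+\mathbb P(m_K>w).$$

The extra assumption is automatic if $H$ is regularly varying of negative index, because $H$ is constant on $[m_k,m_{k+1})$.

*Proof of (a).* Let $V$ be the regularly varying one of the two functions. Then $F\asymp G\asymp V$ by Theorem 1. Put $Z=\max(X^*,s_K)$. It will be shown that

$$\mathbb P(|W-Z|>w)=o(V(w)). \tag{12}$$

Fix $0<\delta<\varepsilon<1<R$ and $r>\max(1,\theta)$, and consider three ranges of $s_K$.

If $s_K\le\varepsilon w$, the event in (12) requires $W-X^*>w$. The probability that two links exceed $\varepsilon w$ is at most $\mathbb E\min(1,\ell_K(\varepsilon w))^2\le B(\varepsilon w)=o(V)$. If at most one does, then $W-X^*\le Y_K(\varepsilon w)$. By (10) and (11), this case has probability at most $C\varepsilon^{r-\theta}V(w)$.

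If $\varepsilon w<s_K\le Rw$, then $m_K(\delta w)>\delta w$. The mean of $\min(1,\ell_K(\delta w))$ over this range is thus at most $B(\delta w)$. Outside an event of probability $o(V)$, it follows that $X^*\le\delta w$ and $\ell_K(\delta w)\le1/(2R)$. Then $Z=s_K$ and $W=Y_K(\delta w)$. Given $K$, the variable $Y_K(\delta w)$ has variance at most $\delta Rw^2$, and its mean is

$$s_K-\int_{\delta w}^{s_K}\ell_K(x)\,dx\in[s_K-w/2,\ s_K].$$

By Chebyshev's inequality, this range contributes at most $4\delta R\,G(\varepsilon w)+o(V)$.

The range $s_K>Rw$ has probability at most $CR^{-\theta}V(w)$. Divide by $V(w)$ and let $w\to\infty$, then $\delta\to0$, and finally $\varepsilon\to0$ and $R\to\infty$. This proves (12).

Since $w$ in (12) may be replaced by $\eta w$ for any $\eta>0$, the tails of $W$ and $Z$ are equivalent as soon as one of them is regularly varying. Moreover,

$$0\le G(w)-\mathbb P(Z>w)=\mathbb P(X^*>w,\ s_K>w)\le B(w).$$

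Hence $F\sim G$. ∎

*Proof of (b).* Now $F\asymp G\asymp Q\asymp V$. Since $\ell-(1-e^{-\ell})\le\ell\min(1,\ell)$,

$$\max\{B(w),\ L(w)-\mathbb P(X^*>w)\}\le\mathbb E\big[\ell_K(w)\min(1,m_K(w)/w)\big]. \tag{13}$$

The right side is at most $\varepsilon L(w)+J(\varepsilon w)$ for every $\varepsilon\in(0,1)$, so it is $o(V)$. Thus (12) holds.

Next, $m_K-s_K=\int_{s_K}^\infty\ell_K$, and $\ell_K\le1$ beyond $s_K$. The event $m_K-s_K>w$ therefore implies both $m_K>w$ and $\int_{w/2}^\infty\ell_K>w/2$. By Markov's inequality, for every $R>1$,

$$\mathbb P(m_K-s_K>w)\le2RJ(w/2)+\frac2w\int_{Rw}^\infty L(x)\,dx\le o(V)+CR^{1-\theta}V(w).$$

So (12) also holds with $Z$ replaced by $\max(X^*,m_K)$. The tail of this variable differs from $Q(w)$ by at most $L(w)-\mathbb P(X^*>w)+J(w)=o(V)$. The conclusion follows as in (a). ∎

*Proof of (c).* Since $J$ does not vanish identically for large $w$, one has $m_k\to\infty$. Put $e_j=\mathbb EX_j$ and $e_k^*=\max_{j<k}e_j$. For $\theta\ge2$, the assumption gives $e_k^*=o(m_k)$.

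Fix $w$, and introduce the convex function $h(x)=x^2-(x-w)_+^2$ on $[0,\infty)$. Its derivative $h'(x)=2\min(x,w)$ is concave, and $h(x)\le\min(x^2,2wx)$. Define

$$D_k=h(m_k)+\sum_{j<k}\big[\mathbb Eh(X_j)-h(e_j)\big]-\mathbb Eh(S_k),\qquad g_j(t)=\mathbb Eh(t+X_j)-h(t+e_j).$$

By Jensen's inequality for $h$ and for $h'$, the function $g_j$ is nonnegative and nonincreasing. It vanishes for $t\ge w$, where $h$ is affine. Replacing the means $e_j$ by the variables $X_j$ one at a time gives

$$D_k=\sum_{j<k}\big[g_j(0)-\mathbb Eg_j(T_j)\big],\qquad T_j=\sum_{i<j}X_i+\sum_{j<i<k}e_i. \tag{14}$$

All terms are nonnegative. The $j$-th term equals $g_j(0)$ if the means after $j$ sum to at least $w$. Making the replacements in reverse order gives a second such formula, with the means before $j$ in this role.

If $m_k>3w$ and $e_j\le w$, at least one of these two sums of means exceeds $w$. Furthermore, $g_j(0)\ge w^2\mathbb P(X_j>w)-h(e_j)$, and the right side is nonpositive when $e_j>w$. Adding the two formulas gives

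$$2D_k\ge w^2\ell_k(w)-\sum_{j<k}h(e_j)\qquad\text{for }m_k>3w.$$

Consequently,

$$w^2J(3w)\le2\,\mathbb ED_K+\mathbb E\Big[\sum_{j<K}h(e_j);\ m_K>3w\Big]. \tag{15}$$

On the other hand, the definition of $D_k$ gives

$$\mathbb ED_K+\mathbb E\sum_{j<K}h(e_j)=\int_0^\infty2\min(x,w)\,[Q(x)-F(x)]\,dx. \tag{16}$$

For $1<\theta<2$, the right side of (15) is at most twice (16). Karamata's theorem yields

$$\limsup_{w\to\infty}\frac{J(3w)}{V(w)}\le\frac{4\,(C_F-C_Q)}{(\theta-1)(\theta-2)}. \tag{17}$$

For $\theta>2$, second moments are finite. The part $x^2$ of $h$ cancels in $D_k$ because variances add, and so

$$\mathbb ED_K=2\int_w^\infty(x-w)[F(x)-Q(x)]\,dx+\mathbb E\sum_{j<K}(e_j-w)_+^2.$$

The last term here and the last term in (15) are each at most $\mathbb E[e_K^*m_K;\,m_K>w]=o(w^2V(w))$. Thus (17) holds again. Its left side is positive, which proves both strict inequalities.

For $\theta=2$, the right side of (16) is $(2(C_Q-C_F)+o(1))\ln w$. It remains to show that the left side is $o(\ln w)$. First,

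$$\mathbb E\sum_{j<K}h(e_j)\le\mathbb E[e_K^*m_K;\,m_K\le w]+2w\,\mathbb E[m_K;\,m_K>w]=o(\ln w).$$

Second, $0\le D_k\le2wm_k$, so $\mathbb E[D_K;\,m_K>w/4]=O(1)$. Now let $m_k\le w/4$. Since $-g_j'(u)\le2\,\mathbb E(u+X_j-w)_+$, the difference $g_j(0)-g_j(t)$ is at most $w\,\mathbb E(X_j-w/2)_+$ for $t\le w/2$. For larger $t$ it is at most $2we_j$. Also, $T_j>w/2$ implies $S_k>w/4$. Hence (14) gives

$$D_k\le w\int_{w/2}^\infty\ell_k(x)\,dx+\tfrac12w^2\,\mathbb P(S_k>w/4).$$

The average of this bound over $K$ is $O(1)$. Therefore $C_F=C_Q$. ∎

All three cases of (c) occur on the Barabási–Albert tree with $\rho_0=\nu$. Fix $0<\beta<2$, and put $\theta=2/\beta$. For $j\ge1$, let $X_j=j^\beta$ with probability $1/j$, and $X_j=0$ otherwise. Direct summation gives $\bar\nu(w)\sim w^{-\theta}$, $m_k\sim k^\beta/\beta$ and $J\asymp w^{-\theta}$.

The $n$-th cumulant of $(S_k-X_0)/k^\beta$ tends to $1/(n\beta)$. This variable therefore converges, with all moments, to a generalized Dickman variable $\Delta$ having these cumulants. By Markov's inequality with $r>\theta$, degrees below $\varepsilon w^{1/\beta}$ contribute $O(\varepsilon^{\beta r-2}w^{-\theta})$ to $\mathbb P(W-X_0>w)$. Using weak convergence for larger degrees and letting $\varepsilon\to0$, one finds $\mathbb P(W-X_0>w)\sim2\,\mathbb E\Delta^\theta\,w^{-\theta}$. Regularly varying tails of independent terms add, so for $V=w^{-\theta}$,

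$$C_F=1+2\,\mathbb E\Delta^\theta,\qquad C_Q=2+2\beta^{-\theta}. \tag{18}$$

For $\theta=2$, both amplitudes equal $4$, although $J$ is not negligible. For $\theta=3$, they are $C_F=31/2$ and $C_Q=35/4$.

## 5. Networks with power-law loading

Here the kernel is $A_k=k+\sigma-2$ and $\rho_0=\nu$. For $j\ge1$, let $\rho_j$ be the law of $j^b\xi$, where $b\ge0$ and $\mathbb P(\xi>x)\sim x^{-a}$ with $a>0$. Then $\nu$ is the law of $I^b\xi$, where $I$ is independent of $\xi$ and $\mathbb P(I=j)=q_j$.

Breiman's lemma [23] states that a regularly varying tail of index $-p$ is multiplied by $\mathbb EU^p$ when the variable is multiplied by an independent $U\ge0$ having a finite moment of order above $p$. It gives

$$\bar\nu(w)\sim\begin{cases}\Big(\sum_{j\ge1}q_jj^{ab}\Big)\,w^{-a},&ab<\sigma-1,\\[2mm]\dfrac{c\,\mathbb E\,\xi^{(\sigma-1)/b}}{\sigma-1}\,w^{-(\sigma-1)/b},&ab>\sigma-1.\end{cases} \tag{19}$$

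**Theorem 3.** *For this loading,*

$$F(w)\sim\begin{cases}2\bar\nu(w)+c\left(\dfrac{\mathbb E\xi}{(1+b)w}\right)^{\sigma/(1+b)},&a>1,\ b<\sigma-1,\\[2mm]2\bar\nu(w),&a\le1,\ ab<\sigma-1,\\[1mm]\bar\nu(w),&b\min(a,1)>\sigma-1.\end{cases}$$

*Hence, whenever $b\min(a,1)\ne\sigma-1$, the tail is an exact power law with*

$$\theta=\min\Big\{a,\ \frac{\sigma}{1+b},\ \frac{\sigma-1}{b}\Big\}. \tag{20}$$

*Proof.* In the first case, $m_k\sim\mathbb E\xi\,k^{1+b}/(1+b)$, so $H$ is asymptotic to the second displayed term. If $ab\ge\sigma-1$, then $\nu$ has all moments of order below $(\sigma-1)/b$. This number exceeds $\sigma/(1+b)$, so $\bar\nu=o(H)$. Together with (19), this shows that $Q$ is asymptotic to a power law with $\theta>1$. Choose $p\in(1,a)$ with $pb<\sigma-1$. Markov's inequality gives $\ell_k(w)\le Ck^{1+pb}w^{-p}$, and therefore

$$J(w)=O\big(w^{-(\sigma+p-1)/(1+b)}\big)=o(H(w)).$$

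Theorem 2(b) applies.

In the second case, $\ell_k(w)\le Ck^{1+ab}w^{-a}$ and $\mathbb EK^{1+ab}<\infty$. By dominated convergence, the right side of (13) is $o(w^{-a})$. For $p<a$, one has $m_k(w)/w\le Ck^{1+pb}w^{-p}$. Hence $\mathbb P(s_K>w)=O(w^{-p\sigma/(1+pb)})$, which is $o(w^{-a})$ for $p$ close to $a$. Thus $G\sim2\bar\nu$, and Theorem 2(a) applies.

In the third case, choose $p$ with $(\sigma-1)/b<p<\min(a,1)$. Subadditivity of $x^p$ gives

$$\mathbb P(W-X_0>w)\le\mathbb E\min(1,CK^{1+pb}w^{-p})=O\big(w^{-p\sigma/(1+pb)}\big).$$

This is $o(\bar\nu)$, because $pb>\sigma-1$. Hence $F\sim\bar\nu$. ∎

The three exponents in (20) come, respectively, from single heavy links, from hubs collecting many links, and from the numerous low-degree neighbours of hubs. By (18) and (20), every $\theta>0$ occurs on the Barabási–Albert tree. The exponent found in [10] corresponds to $a=1$, $b=0$. It was singled out there by fixing the amplitude at each degree through the normalization of a pure power law. By (6), this amplitude is instead the sum of the amplitudes of the $k$ links, for any exponent.

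## 6. Networks of finite size

The convergence proved in Section 3 concerns fixed $w$. It is shown below that, for $\theta>1$, it extends to all weights at which many vertices are expected.

**Theorem 4.** *Let $\rho_0=\nu$ and $\inf_kA_k>0$, and let $F$ be regularly varying of index $-\theta<-1$. Let $w=w_N\to\infty$. If $NF(w)\to\infty$, then $F_N(w)/F(w)\to1$ in probability. If $NF(w)\to0$, then with probability tending to one no vertex has total weight above $w$.*

*Proof.* The history of a vertex consists of its degree process and the weights of the links to its children. Listed in order of birth, the histories are independent and identically distributed. Let $\varphi(t)\ge0$ be a functional of one history, nondecreasing in the age $t$ and zero for $t<0$. It may depend on $N$. Put

$$\Phi_N=\sum_{v\le N}\varphi_v(t_N-t_v).$$

Fix $\eta>0$. By (4), there are constants $v_0$ and $\Lambda$ such that, with probability at least $1-\eta$, the difference $\mu(t_N-t_v)-\ln(N/v)$ is at most $\Lambda$ for all $v\le N$ and lies in $[-\eta,\eta]$ for $v_0\le v\le N$. Moreover, for real $y$,

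$$\int_0^N\mathbb E\varphi\Big(\frac{\ln(N/u)+y}{\mu}\Big)\,du=N\,\mathbb E\varphi(\tau+y/\mu)\le e^yN\,\mathbb E\varphi(\tau),$$

with equality for $y\le0$. Comparing sums with these integrals has two consequences.

(i) With probability at least $1-\eta$, $\Phi_N$ is bounded by a variable whose mean is at most $e^\Lambda N\,\mathbb E\varphi(\tau)$.

(ii) If $\varphi\le R$ for a fixed $R$, $\mathbb E\varphi(\tau)=O(F(w))$ and $NF(w)\to\infty$, then $\Phi_N=N\,\mathbb E\varphi(\tau)+o_P(NF(w))$.

For (ii), note that $\Phi_N$ lies, up to an error $Rv_0$, between the two sums of independent terms given by $y=\pm\eta$. Their variances are at most $R$ times their means. Chebyshev's inequality and the limit $\eta\to0$ give the claim.

Write the total weight of $v$ as $U_v+U'_v$, where $U_v$ is the weight of its first link. Suppose that $NF(w)\to\infty$, and fix $x>0$. Applying (ii) to the indicator that the links to children weigh more than $xw$ in total gives

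$$\#\{v:U'_v>xw\}=N\,\mathbb P(W-X_0>xw)+o_P(NF(w)). \tag{21}$$

Next, let $\varphi$ count the links to children that are heavier than $xw$. Then $\mathbb E\varphi(\tau)=\bar\nu(xw)$, and

$$\mathbb E(\varphi(\tau)-R)_+\le\frac{\mathbb E[W;\,W>Rxw]}{xw}\le C_xR^{1-\theta}F(w).$$

Apply (ii) to $\min(\varphi,R)$ and (i) to $(\varphi-R)_+$, and let $R\to\infty$. This gives

$$\#\{v:U_v>xw\}=N\bar\nu(xw)+o_P(NF(w)). \tag{22}$$

The number of vertices with both $U_v>\varepsilon w$ and $U'_v>\varepsilon w$ is $o_P(NF(w))$. Indeed, by (22) for the network of size $\lfloor\delta N\rfloor$, the vertices $v\le\delta N$ contribute at most $\delta N\bar\nu(\varepsilon w)+o_P(NF(w))$. With probability at least $1-\eta$, all later vertices have age at most a constant $t^*$. The weight $U_v$ is determined by earlier histories. Independently of those, the probability that $v$ collects more than $\varepsilon w$ from its children by age $t^*$ tends to zero. By (22), the later vertices thus contribute $o_P(NF(w))$. Now let $\delta,\eta\to0$.

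For any $U,U'\ge0$,

$$\mathbf 1_{U>w}+\mathbf 1_{U'>w}-\mathbf 1_{\min(U,U')>w}\le\mathbf 1_{U+U'>w}\le\mathbf 1_{U>(1-\varepsilon)w}+\mathbf 1_{U'>(1-\varepsilon)w}+\mathbf 1_{\min(U,U')>\varepsilon w}.$$

Applied to the independent pair $X_0$, $W-X_0$, this gives $\bar\nu(w)+\mathbb P(W-X_0>w)\sim F(w)$. Summed over the vertices and combined with (21) and (22), it proves the first assertion as $\varepsilon\to0$. The second follows from (i) and Markov's inequality, applied to both counts with $x=1/2$. ∎

For an exact power law with $\theta>1$, the largest total weight is therefore of order $N^{1/\theta}$. The restriction on $\theta$ cannot simply be dropped. Take the kernel of Section 5 and $X_j=j^b$ with $b>\sigma-1$. The argument for the third case of Theorem 3 gives $\theta=(\sigma-1)/b<1$. By (i), the largest degree is $O_P(N^{1/\sigma})$. The largest total weight is then $O_P(N^{(1+b)/\sigma})$, which is much smaller than $N^{1/\theta}$.

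Theorem 1 settles the order of the tail for all loading rules, but two questions about its amplitude remain open. Theorem 2 gives only a sufficient condition when $\theta\le1$, and it is not decided here whether the assumption $\mathbb EX_k=o(m_k)$ can be removed when $\theta>2$.
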